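\documentclass[11pt,oneside]{amsart}
\usepackage[top=25mm, bottom=25mm, left=20mm, right=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\DeclareMathOperator\supp{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Weak-type (1,1) inequality along thin sets]{Weak-type (1,1) inequality and pointwise ergodic theorems along thin arithmetic sets with exponent below $13/9$}
\author{Claude}
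\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the maximal function along $\lfloor n^c\rfloor$ is of weak-type $(1,1)$, and that the corresponding ergodic averages converge pointwise on $L^1$, for every $c\in(1,13/9)$ and for almost every $c\in(1,13/8)$. The best previous range was $c<7/6$. For the thin sets $B_\pm$ treated by Daskalakis for $c<30/29$, we obtain $c<4/3$ in general and $c<13/9$ when the defining function is smooth. We also allow sets containing arbitrarily long blocks of integers. The main tool is a twelfth moment estimate for lattice points near curves, obtained by iterating decoupling on the space of affine lattices.
\end{abstract}

\section{Introduction}
\subsection{Historical background}
A set $A\subseteq\N$ is \emph{universally $L^1$-good} if the averages
\[
M_{A,N}f=\frac1{|A\cap[1,N]|}\sum_{n\in A\cap[1,N]}f\circ T^n
\]
converge almost everywhere for every measure preserving system and every integrable $f$. In the examples below, the main difficulty is the weak-type $(1,1)$ inequality on $\Z$ for
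\[
\mathcal M_Af(x)=\sup_{N}\frac1{|A\cap[1,N]|}\sum_{n\in A\cap[1,N]}|f(x-n)|.
\]
Rosenblatt and Wierdl \cite{RW} conjectured that no set of zero Banach density is universally $L^1$-good, and Buczolich \cite{Buc} refuted this. Urban and Zienkiewicz \cite{UZ} then showed that $\N_c=\{\lfloor n^c\rfloor:n\in\N\}$ is good for $1<c<1.001$. Mirek \cite{Mi} reached $c<30/29$ and allowed slowly varying factors. Daskalakis \cite{Da} proved the same range for a larger family of sets $B_\pm$. Krause and Sun \cite{KS} treated $\N_c$ for $c<7/6$, which is recorded as the best known range in \cite{BCK}. The squares are not good \cite{BM}, whereas random sets growing like $n^c$ are good for $c<2$ \cite{La} and for $c=2$ \cite{BCK}.

We recall the sets $B_\pm$, which originate in \cite{KMT}.

\begin{definition}
For $c\ge1$ let $\mathcal R_c$ consist of the strictly increasing convex functions
\[
h(x)=Cx^c\exp\Big(\int_{x_0}^x\frac{\vartheta(t)}t\,dt\Big),\qquad x\ge x_0,
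\]
where $C>0$, $\vartheta\in\mathcal C^2$, and $x^j\vartheta^{(j)}(x)\to0$ as $x\to\infty$ for $j=0,1,2$. We write $h\in\mathcal R_c^\infty$ if $\vartheta$ is smooth and this holds for all $j\ge0$.
\end{definition}

The class $\mathcal R_c$ contains the class of the same name in \cite{Da}. Typical members of $\mathcal R_c^\infty$, $c>1$, are $x^c$ and $x^c\log^Ax$. Fix $h_1\in\mathcal R_{c_1}$ and $h_2\in\mathcal R_{c_2}$, with inverses $\varphi_1,\varphi_2$. Fix also a $\mathcal C^2$ function $\psi$ with values in $(0,1/2]$ such that $\psi^{(j)}\sim\varphi_2^{(j+1)}$ for $j=0,1,2$. Put
\[
B_\pm=\{n\in\N:\{\pm\varphi_1(n)\}<\psi(n)\},\qquad \theta=c_1(1-1/c_2).
\]
If $c_1=c_2=c$, then $\theta=c-1$. Up to a finite set, $\N_c$ is the set $B_-$ given by $h_1=h_2=x^c$ and $\psi(x)=(x+1)^{1/c}-x^{1/c}$.

\subsection{Maximal inequalities and ergodic theorems on $L^1$}
The main theorem of \cite{Da} assumes $\varphi_1\simeq\varphi_2$ and $\theta<1/29$. We prove the following.

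\begin{theorem}[Weak-type (1,1) inequality]\label{T1}
Let $c_1\in(1,2)$, $c_2\in[1,2)$ and $\varphi_1\lesssim\varphi_2$. Assume that either
\begin{enumerate}
\item[(i)] $\theta<1/3$, or
\item[(ii)] $h_1\in\mathcal R^\infty_{c_1}$ and $\theta<4/9$.
\end{enumerate}
Then for all $f\in\ell^1(\Z)$ and $\lambda>0$,
\[
|\{x\in\Z:\mathcal M_{B_\pm}f(x)>\lambda\}|\lesssim\lambda^{-1}\|f\|_{\ell^1(\Z)}.
\]
In particular, $\mathcal M_{\N_c}$ is of weak-type $(1,1)$ for every $c\in(1,13/9)$.
\end{theorem}

The hypothesis $\varphi_1\lesssim\varphi_2$ is automatic if $c_2<c_1$. In that case $B_\pm$ consists of blocks of consecutive integers whose lengths tend to infinity, a situation excluded in \cite{Da}. Averaging over the exponent takes us further.

\begin{theorem}[Almost every exponent]\label{T2}
For Lebesgue almost every $c\in(1,13/8)$, the operator $\mathcal M_{\N_c}$ is of weak-type $(1,1)$.
\end{theorem}

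\begin{theorem}[Pointwise ergodic theorem]\label{T3}
Let $B$ be a set covered by Theorem~\ref{T1} or Theorem~\ref{T2}, and let $(X,\mathcal B,\mu,T)$ be an invertible $\sigma$-finite measure preserving system. Then $M_{B,N}f$ converges $\mu$-a.e.\ for every $f\in L^p_\mu(X)$, $1\le p<\infty$.
\end{theorem}

\begin{remark}
The natural conjecture is that $\N_c$ is universally $L^1$-good for every $c\in(1,2)$. We do not prove it. Our bound for the mass of the exceptional shifts described below ceases to be sufficient at $c=13/9$. We also do not treat $c_1=1$, or sets for which $\varphi_1\lesssim\varphi_2$ fails.
\end{remark}

We now outline the proof. As in \cite{UZ,Mi,Da,KS}, which build on \cite{Fe,Ch}, we study the autocorrelation of the kernel. At scale $N$ it counts the integer points $(m,m')$ within about $1/K$ of the curve $h_1(m')-h_1(m)=x$, where $K=N^{\theta+o(1)}$. Van der Corput's estimate gives an asymptotic formula for this count when $K\le N^{1/3-\eps}$, and this yields (i). The earlier papers need such a formula for every large $x$. We allow exceptional shifts $x$, as long as they carry no more mass than the diagonal $m=m'$.

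To bound that mass, we cut the curves into arcs that are nearly parabolic, as in the Bombieri--Iwaniec method \cite{BI,IM,Hu}. After normalization, an arc becomes a fixed parabola together with an affine lattice, and the average over arcs is dominated by Haar measure. Small affine maps displace a parabola by cubic polynomials, so decoupling for the cubic moment curve splits it into shorter arcs. Each shorter arc is again a parabola with a Haar distributed lattice, and so the step can be repeated. A weight compensates for arcs that contain unusually many points.

Several ingredients have precedents. Decoupling entered the Bombieri--Iwaniec method with \cite{Bo}; see \cite{LY,CGZZ} for recent work on the circle problem. Our weight is modelled on refined decoupling \cite{GIOW}, and iteration in small steps goes back to \cite{PS}. Affine lattices and parabolas appear together in \cite{EM}, and restricted projection estimates are applied along unipotent orbits in \cite{LMW}. The reader should know that Proposition~\ref{mean} is a strong estimate. For a single curve its exponents correspond to the value $3/5$ in Swinnerton-Dyer's bound \cite{SD}, which is below Huxley's discrepancy exponent $131/208$ \cite{Hu}. We neither use nor pursue consequences for single curves.

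\subsection{Notation}
We write $e(t)=e^{2\pi it}$ and $\widetilde f(x)=f(-x)$. The symbols $\lesssim$, $\simeq$ and $O(\cdot)$ have their usual meaning, and $f\sim g$ means $f/g\to1$. Constants may depend on the fixed functions and on the parameters $\eps,r$ below, but never on $N$. We write $X\lessapprox Y$ if $X\lesssim N^{C\eps}Y$ with $C$ \emph{absolute}. We fix a smooth $\chi_0\ge0$ supported in $[-1,1]$ with $\sum_{i\in\Z}\chi_0(t-i)=1$. The letter $B$ denotes either of $B_\pm$.

\section{Basic properties of the sets $B$}
For $h\in\mathcal R_c$ we have $h(Nt)/h(N)=t^c\exp\int_1^t\vartheta(Ns)\,ds/s$. Hence, as $N\to\infty$,
\begin{equation}\label{rv}
h(Nt)/h(N)\to t^c\quad\text{in }\mathcal C^3_{\rm loc}(0,\infty),\text{ and in }\mathcal C^\infty_{\rm loc}(0,\infty)\text{ if }h\in\mathcal R_c^\infty.
\end{equation}
The same holds for the inverse, with exponent $1/c$. In particular $\varphi_i(x)=x^{1/c_i+o(1)}$, $\psi(x)\simeq\varphi_2(x)/x$, $|\psi'(x)|\lesssim\psi(x)/x$ and $|\varphi_1''(x)|\simeq\varphi_1(x)/x^2$.

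We use the estimates of van der Corput and Kusmin--Landau \cite[Chapter 2]{GK}. For a real $F$ on an interval $I$,
\begin{equation}\label{vdc}
\Big|\sum_{m\in I}e(F(m))\Big|\lesssim
\begin{cases}|I|\eta^{1/2}+\eta^{-1/2}&\text{if }|F''|\simeq\eta,\\
\eta^{-1}&\text{if $F'$ is monotone and }\eta\le|F'|\le1/2.\end{cases}
\end{equation}

\begin{lemma}\label{exp}
Let $c_1\in(1,2)$, $c_2\in[1,2)$, $\varphi_1\lesssim\varphi_2$ and $\theta<2/3$. Then, with $\eta=1/48$,
\[
\sup_{\xi\in\R}\Big|\sum_{n\le x}(1_B(n)-\psi(n))e(n\xi)\Big|\lesssim\varphi_2(x)x^{-\eta}.
\]
In particular $|B\cap[1,x]|\sim\varphi_2(x)$.
\end{lemma}

\begin{proof}
For large $X$ put $N=\varphi_1(X)$ and $K=X/\varphi_2(X)$. Then $KN\lesssim X$, $1\lesssim K\le N^{2/3}$ and $N\ge X^{1/2}$. On an interval $I\subseteq[X,2X]$ of length at most $X^{1-\eta}$ we have $\psi=\psi_0(1+O(X^{-\eta}))$, with $\psi_0\simeq1/K$ constant.

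Selberg's construction \cite[Chapter 1]{Mo} gives trigonometric polynomials $Q_1,Q_2$ of degree $O(KX^\eta)$, with means $\psi_0(1+O(X^{-\eta}))$ and coefficients $O(1/K)$, such that
\[
Q_1(\pm\varphi_1(n))\le1_B(n)\le Q_2(\pm\varphi_1(n))\qquad(n\in I).
\]
Replace $1_B$ by $Q_1$, bound the error by $Q_2-Q_1$, and apply \eqref{vdc}. The sum over $I$ is
\[
\lesssim\frac{X^{1-2\eta}}K+\frac1K\sum_{1\le l\lesssim KX^\eta}\Big((lN)^{1/2}+\frac X{(lN)^{1/2}}\Big)
\lesssim\frac{X^{1-2\eta}}K+X^{2\eta}\frac XK\Big(\frac KN\Big)^{1/2}\lesssim\frac{X^{1-2\eta}}K.
\]
Now sum over $O(X^\eta)$ intervals $I$ and over dyadic $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3} assuming Theorems~\ref{T1} and \ref{T2}]
Transference \cite{Ca} and interpolation give a maximal inequality on each $L^p_\mu(X)$. So it suffices to consider $f\in L^2\cap L^\infty$. By Lemma~\ref{exp} and the spectral theorem,
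\[
\frac1{\varphi_2(x)}\sum_{n\le x}(1_B(n)-\psi(n))f\circ T^n
\]
has $L^2$ norm $O(x^{-\eta})$. It therefore tends to zero a.e.\ along $x=j^{48}$, $j\in\N$, and then along all $x$ because $f$ is bounded. Since $\psi\sim\varphi_2'$ and $\varphi_2'$ is nonincreasing, Birkhoff's theorem and summation by parts show that $\varphi_2(x)^{-1}\sum_{n\le x}\psi(n)f\circ T^n$ converges a.e.
\end{proof}

\section{A weighted decoupling inequality}
In this section and the next, $\eps\in(0,10^{-3})$ is fixed, $N$ is large, and
\[
R=\lceil N^\eps\rceil,\qquad W=R^4,\qquad\Gamma(t)=(t,\dots,t^d).
\]
The index $i$ ranges over the integers with $|i|\le2R$ unless stated otherwise. We use the following form of decoupling. For $d=2$ it is the case $p=12$ of \cite[Theorem 1.1]{BD}. For $d=3$ it is due to \cite{BDG}; see also \cite[Theorem 1.2]{GLYZ}.

\begin{theorem}\label{dec}
Let $d\in\{2,3\}$, and let $\widehat{F_i}$ be supported within distance $R^{-3}$ of the arc $\Gamma([\frac{i-2}R,\frac{i+2}R])$. Then
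\[
\Big\|\sum_iF_i\Big\|_{L^{12}(\R^d)}\lesssim R^{(3-d)/4+\eps}\Big(\sum_i\|F_i\|_{L^{12}(\R^d)}^2\Big)^{1/2}.
\]
\end{theorem}

Let $Z\subset\R^2$ be locally finite, let $0<\ell\le1$, and let $r\ge2$ be an integer. Define
\begin{align*}
S_r(Z)&=\sup\Big\{\Big|\sum_{(t,u)\in Z}A(t,u)e(Wu)\Big|:\ \supp A\subseteq[-1-\tfrac1r,1+\tfrac1r]^2,\ \|A\|_{\mathcal C^r}\le1\Big\},\\
P_r(Z,\ell)&=\#\big\{((t,u),(t',u'))\in(Z\cap[-r,r]^2)^2:\ |t-t'|\le r\ell\big\},\\
\F_r(Z,\ell)&=S_r(Z)^{12}/P_r(Z,\ell)^5,
\end{align*}
with $0/0=0$. The pairs counted by $P_r$ include the diagonal ones. Note that $\F_r$ is nonincreasing in $r$. We also put $Z^{(i)}=\{(Rt-i,u):(t,u)\in Z\}$.

In the applications, $t$ is the position along an arc and $u$ is the normalized distance from it. The parameter $\ell$ is the length over which the arc is effectively straight.

\begin{definition}
Let $N^{-1}\le\ell\le W^{-1}$. An \emph{$\ell$-deformation of degree $d$} is a smooth family $(T_b)_{b\in[-2,2]^d}$ of diffeomorphisms of $\R^2$ such that, uniformly on each bounded set,
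\[
T_b(t,u)=(t,\,u+b\cdot\Gamma(t))+O(W^{-1}),
\]
and the $u$-derivative of the first component of $T_b$ is $O(\ell^2)$. The bound $O(W^{-1})$ is required of all derivatives of the error in $(t,u,b)$. Degree $0$ means a single map, with no term $b\cdot\Gamma(t)$.
\end{definition}

The inverses have the same form, with $-b$ in place of $b$. In particular, on bounded sets $T_b^{\pm1}$ maps two points whose $t$-coordinates differ by $\eta$ to points whose $t$-coordinates differ by at most $2\eta+\ell$.

\begin{lemma}\label{basic}
For every $r$ and every sufficiently large $r'$ the following hold.
\begin{enumerate}
\item[(a)] $\F_r(Z,\ell)\lesssim\ell^{-6}P_r(Z,\ell)$.
\item[(b)] If $R\ell\le1$, then $\F_{r'}(Z,\ell)\lesssim R^{11}\sum_i\F_r(Z^{(i)},R\ell)$.
\item[(c)] If $T$ is an $\ell$-deformation of degree $0$ and $\ell'\simeq\ell$, then $\F_{r'}(Z,\ell)\lesssim\F_r(TZ,\ell')$.
\end{enumerate}
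\end{lemma}

\begin{proof}
Divide $[-r,r]$ into intervals of length $\ell$. By Cauchy--Schwarz,
\begin{equation}\label{CS}
\#(Z\cap[-r,r]^2)^2\lesssim\ell^{-1}P_r(Z,\ell),
\end{equation}
which gives (a). The partition $\chi_0(Rt-i)$ gives $S_{r'}(Z)\lesssim\sum_iS_r(Z^{(i)})$, and $P_{r'}(Z,\ell)\ge P_r(Z^{(i)},R\ell)$. This proves (b).

For (c), write $(t',u')=T(t,u)$, and let $A$ be admissible for $S_{r'}$. As a function of $(t',u')$, the product $A(t,u)e(W(u-u'))$ has bounded $\mathcal C^r$ norm and is supported in $[-1-\frac1r,1+\frac1r]^2$. Thus $S_{r'}(Z)\lesssim S_r(TZ)$. Also $P_{r'}(Z,\ell)\ge P_r(TZ,\ell')$.
\end{proof}

\begin{proposition}\label{step}
Let $(T_b)$ be an $\ell$-deformation of degree $d\in\{2,3\}$, and put $Z_b=T_bZ$. For every $r$ and every sufficiently large $r'$,
\[
\int_{[-1,1]^d}\F_{r'}(Z_b,\ell)\,db\lesssim R^{9-3d+12\eps}\sum_i\int_{[-2,2]^d}\F_r(Z_b^{(i)},R\ell)\,db+N^{-100}\int_{[-1,1]^d}P_{r'}(Z_b,\ell)\,db.
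\]
\end{proposition}

\begin{proof}
Fix a smooth $A_0$ supported in $[-1-\frac1r,1+\frac1r]^2$ and equal to $1$ on $[-1-\frac1{2r},1+\frac1{2r}]^2$. For $\nu\in\Z^2$ put $A_\nu(v)=A_0(v)e(\nu\cdot v/8)$, and let
\[
\Sigma_{\nu,i}(b)=\sum_{(t,u)\in Z_b}A_\nu(t,u)\chi_0(Rt-i)e(Wu).
\]
Expanding admissible amplitudes in Fourier series gives
\begin{equation}\label{modes}
S_{r'}(Z_b)\lesssim\sum_\nu(1+|\nu|)^{-r'}\Big|\sum_i\Sigma_{\nu,i}(b)\Big|,\qquad|\Sigma_{\nu,i}(b)|\lesssim(1+|\nu|)^rS_r(Z_b^{(i)}).
\end{equation}
Let $\Phi$ be smooth, supported in $[-2,2]^d$ and equal to $1$ on $[-1,1]^d$. By the definition of a deformation, the point $v=(t_v,u_v)\in Z$ contributes to $\Phi\Sigma_{\nu,i}$ a term $a(b)e(Wb\cdot\Gamma(t_v))$. Here the derivatives of $a$ up to order $Q$ are $O_Q((1+|\nu|)^Q)$. This term vanishes unless $|Rt_v-i|\le2$ and $v$ lies in a fixed bounded box. Let $V$ be the number of points of $Z$ in that box.

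Truncate the Fourier transform of the term to the ball of radius $R$ about $W\Gamma(t_v)$. The error has $L^{12}$ norm $O((1+|\nu|)^QR^{3-Q})$. Since $R/W=R^{-3}$, Theorem~\ref{dec} applies to the truncated sums after a dilation. Undo the truncation and sum over $\nu$ using \eqref{modes}. For $r'\ge Q+r+3$ we obtain
\begin{equation}\label{unw}
\|S_{r'}(Z_b)\|_{L^{12}([-1,1]^d)}\lesssim R^{(3-d)/4+\eps}\Big(\sum_is_i^2\Big)^{1/2}+R^{4-Q}V,\qquad s_i=\|S_r(Z_b^{(i)})\|_{L^{12}([-2,2]^d)}.
\end{equation}

Put $p_i=\max_bP_r(Z_b^{(i)},R\ell)$ and $p=\min_bP_{r'}(Z_b,\ell)$. A pair of points of $Z$ whose image is counted in $P_r(Z^{(i)}_b,R\ell)$ for some $b$ satisfies $|Rt_v-i|\le r+1$. So it occurs for only $O(1)$ indices $i$. If $r'$ is large, its image under every $T_{b'}$ is counted in $P_{r'}(Z_{b'},\ell)$. Hence $\sum_ip_i\lesssim p$. By H\"older's inequality,
\[
\Big(\sum_is_i^2\Big)^6\le\Big(\sum_ip_i\Big)^5\sum_i\frac{s_i^{12}}{p_i^5}\lesssim p^5\sum_i\int_{[-2,2]^d}\F_r(Z_b^{(i)},R\ell)\,db.
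\]
Also $V^{12}\lesssim\ell^{-6}p^6\le N^6p^6$ by \eqref{CS}. Raise \eqref{unw} to the twelfth power, divide by $p^5$, and take $Q$ large in terms of $\eps$. If $p=0$, the left side of the proposition vanishes.
\end{proof}

We apply these statements only $O(1/\eps)$ times in succession. So the accumulated constants, and the final value of $r$, are independent of $N$.

\section{Lattice points near a family of curves}
Let $d\in\{2,3\}$, and let $\mathcal U$ be a compact box in the interior of a compact box $\mathcal U'\subset\R^{d-1}$. A smooth real function $g(t,\xi)$ on $[1/8,8]\times\mathcal U'$ is a \emph{regular family} if all its derivatives are $O(1)$, if
\begin{equation}\label{curv}
|g_t|\simeq1,\qquad g_{tt}\simeq1,
\end{equation}
and if the jet map $J(t,\xi)=(\partial_t^jg/j!)_{1\le j\le d}$ is bi-Lipschitz. The function may depend on $N$ and on the parameter $\sigma$ below, provided these bounds do not. We extend $g$ smoothly to all $t\in\R$; the extension plays no role.

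Let $N^{-2/3}\le\sigma\lesssim1$ and $F(m)=\sigma Ng(m/N,\xi)$. For an amplitude $\alpha(t,U)$ supported in $[1/4,5]\times[-C,C]$, define the discrepancy
\[
\D_\xi(\alpha,K)=\frac KN\sum_{m,j\in\Z}\alpha\Big(\frac mN,K(j-F(m))\Big)-\iint\alpha.
\]

\begin{lemma}\label{elem}
Assume only that $g$ is $\mathcal C^2$ in $t$ and satisfies \eqref{curv}, and that $\partial_t^a\partial_U^b\alpha=O(1)$ for $a\le1$, $b\le2$. Then for $K\gtrsim1$,
\[
|\D_\xi(\alpha,K)|\lesssim(\sigma K^3/N)^{1/2}+N^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $\widehat\alpha$ be the Fourier transform in $U$. Poisson summation in $j$ gives
\[
\D_\xi(\alpha,K)=\frac1N\sum_{l\ne0}\sum_m\widehat\alpha\Big(\frac mN,\frac lK\Big)e(-lF(m))+O(N^{-1}).
\]
We have $|F'|\simeq\sigma$ and $F''\simeq\sigma/N$. By \eqref{vdc} and summation by parts, there is a constant $\eta_0>0$ such that the inner sum is
\begin{equation}\label{inner}
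\lesssim(1+|l|/K)^{-2}\cdot\begin{cases}(\sigma|l|)^{-1}&\text{if }\sigma|l|\le\eta_0,\\(\sigma|l|N)^{1/2}&\text{if }\sigma|l|>\eta_0.\end{cases}
\end{equation}
Sum over $l$, and note that $(\sigma N)^{-1}\log N\lesssim N^{-1/4}$.
\end{proof}

The rest of this section proves the following estimate.

\begin{theorem}\label{count}
Let $g$ be a regular family and $1\le K_*\le N^{2/3}$. There is a function $\mathcal G\ge0$ on $\mathcal U$ with
\[
\int_{\mathcal U}\mathcal G(\xi)\,d\xi\lessapprox K_*^8N^{-6}(K_*N)^{3-d}
\]
and with the following property. If $\xi\in\mathcal U$, $1\le K\le K_*$, and $\alpha$ is supported in $[1/2,4]\times[-C,C]$ with all derivatives $O(1)$, then
\[
|\D_\xi(\alpha,K)|\lesssim N^{-\eps}+\mathcal G(\xi).
\]
\end{theorem}

\subsection{A parabola and a random lattice}
Let $Y_\Delta$ be the space of translates of lattices of covolume $\Delta$ in $\R^2$. It carries a unique probability measure invariant under $SL_2(\R)\ltimes\R^2$, and $\E_\Delta$ denotes the corresponding expectation. For $\Lambda\in Y_\Delta$ put
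\[
Z(\Lambda,\ell)=\{(t,(y-t^2)/\ell^2):(t,y)\in\Lambda\}.
\]

\begin{proposition}\label{haar}
If $r$ is large in terms of $\eps$, then for all $\Delta>0$ and $N^{-1}\le\ell\le1$,
\[
\E_\Delta\F_r(Z(\Lambda,\ell),\ell)\lessapprox\bar P(\ell,\Delta):=\ell^2\Delta^{-1}+\ell^5\Delta^{-2}.
\]
\end{proposition}

\begin{proof}
Averaging over translations and applying Siegel's mean value theorem \cite{Si} gives, for $\Psi\ge0$,
\[
\E_\Delta\sum_{v\in\Lambda}\Psi(v,v)=\Delta^{-1}\int\Psi(v,v)\,dv,\qquad\E_\Delta\sum_{v\ne v'\in\Lambda}\Psi(v,v')=\Delta^{-2}\iint\Psi.
\]
Hence $\E_\Delta P_r(Z(\Lambda,\ell),\ell)\lesssim\bar P(\ell,\Delta)$. Let $\mathcal K_r(\ell)$ be the supremum over $\Delta$ of the ratio of the two sides in the proposition. By Lemma~\ref{basic}(a), $\mathcal K_r(\ell)\lesssim W^6$ for $\ell\ge1/W$.

Now let $\ell\le1/W$, and consider the vector fields
\[
X_1=t\partial_y,\qquad X_2=\tfrac13(y\partial_y-t\partial_t),\qquad X_3=-\tfrac12y\partial_t.
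\]
They are linear and trace free, so the time one flow $\mathbf a_b$ of $\ell^2\sum_jb_jX_j$ belongs to $SL_2(\R)$. They send $y-t^2$ to $t$, $\frac13(y+2t^2)$ and $ty$ respectively. In the coordinates $(t,u)$ with $y=t^2+\ell^2u$, the field $\ell^2\sum_jb_jX_j$ therefore equals $b\cdot\Gamma(t)\partial_u$ plus $\ell^2$ times a polynomial field with bounded coefficients. Consequently $Z(\mathbf a_b\Lambda,\ell)=T_bZ(\Lambda,\ell)$, where $(T_b)$ is an $\ell$-deformation of degree $3$.

Apply Proposition~\ref{step} and take expectations. Each $\mathbf a_b$ preserves the measure on $Y_\Delta$, so
\[
\E_\Delta\F_{r'}(Z(\Lambda,\ell),\ell)\lesssim R^{12\eps}\sum_i\E_\Delta\F_r(Z(\Lambda,\ell)^{(i)},R\ell)+\bar P(\ell,\Delta).
\]
The affine map $\mathbf b_i(t,y)=(Rt-i,\,R^2y-2iRt+i^2)$ multiplies $y-t^2$ by $R^2$. Thus $Z(\Lambda,\ell)^{(i)}=Z(\mathbf b_i\Lambda,R\ell)$. This map carries the measure on $Y_\Delta$ to the measure on $Y_{R^3\Delta}$. Finally, $\bar P(R\ell,R^3\Delta)=\bar P(\ell,\Delta)/R$. We conclude that
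\[
\mathcal K_{r'}(\ell)\lesssim R^{12\eps}\mathcal K_r(R\ell)+1.
\]
Iterating at most $1/\eps$ times gives $\mathcal K_r(\ell)\lesssim W^6N^{12\eps}$ for large $r$.
\end{proof}

\subsection{The mean value estimate}
With $\eta_0$ as in \eqref{inner}, let
\[
k_0=\max\{\eta_0/(2\sigma),\ (N^{1-2\eps}/\sigma)^{1/3}\}.
\]
For real $k\in[k_0,K_*W]$ put
\[
\lambda=\sigma Nk,\qquad\delta=W/\lambda,\qquad\Lambda_0=N^{-1}\Z\times(\sigma N)^{-1}\Z,\qquad\Delta_0=(\sigma N^2)^{-1}.
\]
Then $N\lesssim\lambda\le N^2$. For $z\in\R^2/\Lambda_0$ and $\tau>0$ define
\[
Z(t_0,\xi,z;\tau)=\Big\{\Big(\frac s\tau,\frac{y-g(t_0+s,\xi)+g(t_0,\xi)}\delta\Big):(s,y)\in\Lambda_0+z\Big\},\qquad\ell_\tau=\frac{\sqrt\delta}\tau.
\]
The choice $z=-(t_0,g(t_0,\xi))$ and $\tau=1/W$ gives the set that we actually need:
\[
Z_k(t_0,\xi)=\big\{\big(W(m/N-t_0),\ k(j-F(m))/W\big):m,j\in\Z\big\}.
\]

\begin{proposition}\label{mean}
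If $r$ is sufficiently large, then for $k_0\le k\le K_*W$,
\[
\int_{[1/4,5]\times\mathcal U}\F_r(Z_k(t_0,\xi),\ell_{1/W})\,dt_0\,d\xi\lessapprox kN\lambda^{3-d}.
\]
\end{proposition}

\begin{proof}
Let $\E_z$ be the average over $\R^2/\Lambda_0$, and write
\[
\mathcal I_r(\tau)=\int\E_z\F_r(Z(t_0,\xi,z;\tau),\ell_\tau)\,dt_0\,d\xi.
\]
The domain is initially $[1/4,5]\times\mathcal U$. It grows by $O(1/W)$ in each of the boundedly many steps below, so it stays well inside $[1/8,8]\times\mathcal U'$. We use the scales $\tau=W^{-1},W^{-1}R^{-1},\dots$, down to the first one, $\tau_1$, with $\tau_1^3\le1/\lambda$. At all of them $N^{-1}\le\ell_\tau\le W^{-1}$.

\emph{Step 1: translations.} At $\tau=1/W$, changing $z$ by at most $1/\lambda$ is a deformation of degree $0$. A disc of radius $1/\lambda$ projects to $\R^2/\Lambda_0$ with bounded multiplicity. By Lemma~\ref{basic}(c), for large $r'$ the integral in the proposition, with index $r'$, is
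\begin{equation}\label{s1}
\lesssim\lambda^2\Delta_0\,\mathcal I_r(1/W)=\sigma k^2\,\mathcal I_r(1/W).
\end{equation}

\emph{Step 2: passing to nearly parabolic arcs.} Use $\omega=J(t_0,\xi)$ as coordinates, so that $d\omega\simeq dt_0\,d\xi$. By Taylor's formula,
\[
g^\omega(s):=g(t_0+s,\xi)-g(t_0,\xi)=\sum_{j=1}^d\omega_js^j+s^{d+1}G_0(s,\omega),
\]
where all derivatives of $G_0$ are bounded for small $s$. Suppose $\tau^3\ge W^2/\lambda$, and put $\omega_b=\omega-(\delta\tau^{-j}b_j)_{j\le d}$. Then $|\omega_b-\omega|\lesssim\delta\tau^{-d}\le1/W$. Replacing $\omega$ by $\omega_b$, with $z$ fixed, transforms the set $Z$ by the map
\[
T_b(t,u)=\Big(t,\ u+\frac{g^\omega(\tau t)-g^{\omega_b}(\tau t)}\delta\Big)=(t,\ u+b\cdot\Gamma(t)+O(\tau)).
\]
As $\tau\le1/W$, this is an $\ell_\tau$-deformation of degree $d$. Moreover,
\[
Z(t_0,\xi,z;\tau)^{(i)}=Z(t_0+i\tau/R,\xi,z';\tau/R),\qquad z'=z-(i\tau/R,\,g^\omega(i\tau/R)).
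\]
The maps $\omega\mapsto\omega_b$, $t_0\mapsto t_0+i\tau/R$ and $z\mapsto z'$ are translations, so they preserve $d\omega$, $dt_0$ and $\E_z$ respectively. Integrate Proposition~\ref{step} in $\omega$ and $z$, and use the trivial bound $P_{r'}\lesssim N^4$. We get
\[
\mathcal I_{r'}(\tau)\lesssim R^{10-3d+12\eps}\,\mathcal I_r(\tau/R)+N^{-90}.
\]
Once $\tau^3<W^2/\lambda$, at most three steps remain before $\tau_1$, and for them we use Lemma~\ref{basic}(b). Altogether, for $r'$ large in terms of $r$,
\begin{equation}\label{s2}
\mathcal I_{r'}(1/W)\lessapprox\lambda^{3-d}\tau_1^{-1}\mathcal I_r(\tau_1)+1.
\end{equation}

\emph{Step 3: comparison with Haar measure.} Now let $\tau=\tau_1$. Cover the range of $\omega_2\simeq1$ by $O(W)$ intervals of the form $\{\kappa a^3:1\le a\le1+1/W\}$ with $\kappa\simeq1$. Fix one of them and write $\omega_2=\kappa a^3$. For $|b|\le1$ let
\[
\mathbf a=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}\begin{pmatrix}1&0\\-\omega_1&1\end{pmatrix},\qquad
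\mathbf d=\begin{pmatrix}\tau^{-1}&0\\0&(\kappa\tau^2)^{-1}\end{pmatrix},\qquad\ell'=\frac{\ell_\tau}{\sqrt\kappa}.
\]
Consider a point $(s,y)=(\tau t,g^\omega(\tau t)+\delta u)$ with $t,u$ bounded, and put $(s',y')=\mathbf a(s,y)$. Then $y'=a^{-1}(y-\omega_1s)=O(\tau^2)$ and $s'=as+by'$. Hence
\[
\frac{s'}\tau=at+O(\tau),\qquad\frac{y'-\kappa s'^2}\delta=\frac{a^{-1}(y-\omega_1s-\omega_2s^2)+O(\tau^3)}\delta=a^{-1}u+O(\tau^3/\delta).
\]
The same bounds hold for derivatives of the errors. Also $\tau^3/\delta\le1/W$, and $\partial_u(s'/\tau)=O(\delta/\tau)=O(\ell_\tau^2)$. So $Z(\mathbf d\mathbf a(\Lambda_0+z),\ell')$ is the image of $Z(t_0,\xi,z;\tau)$ under a deformation of degree $0$, and Lemma~\ref{basic}(c) applies for every $|b|\le1$.

The matrices $\mathbf a$ lie in a fixed compact set $\mathcal C\subset SL_2(\R)$, on which Haar measure is comparable to $d\omega_1\,da\,db$. The stabilizer of $\Lambda_0$ consists of the matrices
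\[
\begin{pmatrix}n_1&\sigma n_2\\n_3/\sigma&n_4\end{pmatrix},\qquad n_j\in\Z,\quad n_1n_4-n_2n_3=1.
\]
Only $O(1/\sigma)$ of these lie in $\mathcal C^{-1}\mathcal C$. Therefore $(\mathbf a,z)\mapsto\mathbf a(\Lambda_0+z)$ pushes the measure $1_{\mathcal C}\,d\mathbf a\,\E_z$ forward to at most $O(1/\sigma)$ times the invariant measure on $Y_{\Delta_0}$.

Average over $b$ and integrate in $\omega$. If $d=3$, the variable $\omega_3$ has bounded range and no longer appears. Proposition~\ref{haar}, with $\Delta=\Delta_0/(\kappa\tau^3)$, gives for large $r$
\[
\mathcal I_r(\tau)\lessapprox\frac\tau\sigma\Big(\frac\delta{\Delta_0}+\frac{\delta^{5/2}}{\Delta_0^2}\Big)\lessapprox\frac\tau\sigma\cdot\frac Nk\Big(1+\Big(\frac N{\sigma k^3}\Big)^{1/2}\Big)\lessapprox\frac{\tau N}{\sigma k}.
\]
The last step uses $k\ge k_0$. Combining this with \eqref{s1} and \eqref{s2} proves the proposition.
\end{proof}

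\subsection{The weight}
On the actual curves, the number of close pairs is controlled by the number of points.

\begin{lemma}\label{pairs}
Let $k_0\le k\le K_*W$, $t_0\in[1/4,5]$, $\xi\in\mathcal U$ and $n_0=\#(Z_k(t_0,\xi)\cap[-r,r]^2)$. Then
\[
P_r(Z_k(t_0,\xi),\ell_{1/W})\lessapprox n_0+N/k.
\]
\end{lemma}

\begin{proof}
The points in question are integer points $(m,j)$ with $|j-F(m)|\le\eta:=rW/k<1/2$. The pairs counted satisfy $|m-m'|\le rN\sqrt\delta$. Divide the range of $m$ into intervals $I$ of length $M=W^{-2}(N/(\sigma k))^{1/2}$, and let $n_I$ be the number of our points over $I$. Then $P_r\lesssim W^3\sum_In_I^2$.

Since $M^2\sigma/N\le\eta$, the points over $I$ lie within vertical distance $O(\eta)$ of a line. Any three of them span a triangle of area $O(M\eta)=O(N^\eps/W)<1/2$. So they are collinear.

The intervals with $n_I\le W^2$ contribute at most $W^2n_0$ to $\sum_I n_I^2$. Suppose that $v<n_I\le2v$ for an integer $v\ge W^2$, and let $a/q$ be the slope of the line in lowest terms. The extreme points are at horizontal distance at least $qv$. Hence $q\le M/v$, and
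\[
|F'(x)-a/q|\le2\eta/(qv)\quad\text{for some }x\in I.
\]
We have $|F'|\simeq\sigma$, and $\eta/v=o(\sigma)$ because $\sigma k\gtrsim1$. Thus $0<|a|\lesssim\sigma q$.

For a given $a/q$, the point $x$ lies in an interval of length $O(\eta N/(\sigma qv))$, and $\eta N/(\sigma qv)\ge M$. So the number of such $I$ is
\[
\lesssim\sum_{q\le M/v}\sigma q\cdot\frac{\eta N}{\sigma qvM}\le\frac{\eta N}{v^2}.
\]
Summing over dyadic $v$ gives $\sum_In_I^2\lesssim W^2n_0+\eta N\log N$.
\end{proof}

\subsection{Proof of Theorem~\ref{count}}
Fix $r$ as in Proposition~\ref{mean}. Let $\beta$ be smooth, even, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. With $u_0=j-F(m)$, Fourier inversion gives
\[
\D_\xi(\alpha,K)+\iint\alpha=\frac1N\sum_{m,j}\int\widehat\alpha(m/N,k/K)e(ku_0)\,dk.
\]
Split the integral with the factor $\beta(k/2k_0)$. Poisson summation, \eqref{inner} and the choice of $k_0$ show that the low frequency part equals $\iint\alpha+O(N^{-\eps})$.

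In the remaining part, where $|k|\ge k_0$, we insert the factor $\beta(ku_0/W)$. After $Q$ integrations by parts in $k$, the error is
\[
\lesssim\frac1N\sum_{m\lesssim N}\sum_j\int_{|k|\ge k_0}(W+|ku_0|)^{-Q}(1+|k|/K)^{-2}\,dk\lesssim KW^{1-Q},
\]
which is negligible for large $Q$. The rapid decay of $\widehat\alpha$ then lets us discard $|k|>K_*W$ with an error of the same size.

Next insert $1=W\int\chi_0(W(m/N-t_0))\,dt_0$. For fixed $k$ and $t_0$, the sum over $(m,j)$ is $O(S_r(Z_{|k|}(t_0,\xi)))$; for $k<0$ take complex conjugates. Therefore
\begin{equation}\label{rep}
|\D_\xi(\alpha,K)|\lesssim N^{-\eps}+\frac WN\int_{k_0}^{K_*W}\!\!\int S_r(Z_k(t_0,\xi))\,dt_0\,dk,
\end{equation}
where $t_0$ ranges over the points within $1/W$ of the $t$-support of $\alpha$. If $k_0>K_*W$, the integral is absent and we take $\mathcal G=0$. Otherwise define
\[
G(\xi)=\int_{k_0}^{K_*W}\!\!\int_{1/4}^5\Big((k/N)^7\F_r(Z_k(t_0,\xi),\ell_{1/W})\Big)^{1/12}dt_0\,\frac{dk}k.
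\]
By H\"older's inequality and Proposition~\ref{mean},
\begin{equation}\label{G12}
\int_{\mathcal U}G^{12}\,d\xi\lessapprox K_*^8N^{-6}(K_*N)^{3-d}.
\end{equation}

It remains to remove the weight. Choose $i_0\ge2$ with $(5/12)^{i_0-1}\le\eps$. For $0\le i\le i_0$ put $I_i=[\frac12-\frac i{8i_0},4+\frac i{8i_0}]$ and
\[
D_i=1+\sup_{1\le K\le K_*}\frac KN\#\{(m,j):m/N\in I_i,\ |j-F(m)|\le1/K\}.
\]
Suppose the $t$-support of $\alpha$ lies within $1/(16i_0)$ of $I_i$, where $i<i_0$. For the $t_0$ occurring in \eqref{rep}, the choice $K=k/(rW)$ in the definition of $D_{i+1}$, together with Lemma~\ref{pairs}, gives $P_r\lessapprox D_{i+1}N/k$. Since $S_r=\F_r^{1/12}P_r^{5/12}$, we obtain
\begin{equation}\label{boot}
|\D_\xi(\alpha,K)|\lesssim N^{-\eps}+N^{C\eps}G(\xi)D_{i+1}^{5/12}
\end{equation}
with $C$ absolute. Apply this to a smooth majorant of the indicator of $I_i\times[-1,1]$. It gives $D_i\lesssim(1+N^{C\eps}G)D_{i+1}^{5/12}$. As $D_{i_0}\lesssim N$, iteration yields $D_1\lesssim N^\eps(1+N^{C\eps}G)^{12/7}$.

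Put $G'=N^{(C+2)\eps}G$. Then \eqref{boot} with $i=0$ gives
\[
|\D_\xi(\alpha,K)|\lesssim N^{-\eps}(1+G'+G'^{12/7})\lesssim N^{-\eps}+G'^{12}.
\]
Take $\mathcal G=G'^{12}$ and use \eqref{G12}. \qed

\section{Proof of the weak-type (1,1) inequality}
It is convenient to work on $\R$. Write $h=h_1$, $c=c_1$ and $\gamma=1/c$. Let $N$ run over the large powers of $2$, and put $L=h(N)$.

If $n\in B\cap(h(N),h(2N)]$, there is an integer $m$ with $|\varphi_1(n)-m|<\psi(n)$. Then $|n-h(m)|\lesssim\varphi_2(L)/N$. The assumption $\varphi_1\lesssim\varphi_2$ says that $\varphi_2(L)/N\gtrsim1$. So we can choose a power of two $w=w_N\simeq\varphi_2(L)/N$ such that always $|n-h(m)|+1\le w$. Put
\[
K=L/(Nw),\qquad\text{so that}\quad 1\lesssim K=N^{\theta+o(1)}.
\]
In all our cases $K\le N^{2/3}$.

Fix a smooth $\chi\ge0$ supported in $(1/2,4)$ and equal to $1$ on $[3/4,3]$. Fix a smooth even $\beta_0\ge0$ supported in $(-3,3)$ and equal to $1$ on $[-2,2]$. Define
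\[
\mu_N(y)=\frac1{Nw}\sum_{m\in\Z}\chi\Big(\frac mN\Big)\beta_0\Big(\frac{y-h(m)}w\Big).
\]
Let $\nu_N$ be the same expression with $\int dm$ in place of the sum, and put $\rho_N=\mu_N-\nu_N$. Both $\mu_N$ and $\nu_N$ are supported in $|y|\lesssim L$. The change of variable $m=\varphi_1(y')$ shows that $\nu_N\lesssim L^{-1}$ and $|\nu_N'|\lesssim L^{-2}$.

\begin{lemma}\label{corr}
Assume the hypotheses of Theorem~\ref{T1}. Then there are $\eps>0$ and functions $E_N\ge0$ such that
\begin{equation}\label{kernel}
|\rho_N*\widetilde\rho_N(x)|\lesssim L^{-1}1_{|x|\le LN^{-2/3}}+N^{-\eps}L^{-1}1_{|x|\le CL}+E_N(x),\qquad\|E_N\|_{L^1(\R)}\lesssim N^{-1}.
\end{equation}
The same holds for $B=\N_c$ and almost every $c\in(1,13/8)$.
\end{lemma}

\begin{proof}
Comparing a sum with an integral gives $|\rho_N*\widetilde\nu_N|\lesssim(NL)^{-1}$. So it suffices to estimate the even function $\mu_N*\widetilde\mu_N-\nu_N*\widetilde\nu_N$. With $\beta_1=\beta_0*\beta_0$,
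\begin{equation}\label{mumu}
\mu_N*\widetilde\mu_N(x)=\frac1L\cdot\frac KN\sum_{m,j\in\Z}\chi\Big(\frac mN\Big)\chi\Big(\frac{m+j}N\Big)\beta_1\Big(\frac{h(m+j)-h(m)-x}w\Big).
\end{equation}
The function $\nu_N*\widetilde\nu_N$ is the corresponding double integral, and it is $O(1/L)$.

\emph{Small shifts.} Let $|x|\le LN^{-2/3}$. The terms with $j=0$ contribute $O((Nw)^{-1}1_{|x|\le6w})$, which we include in $E_N$. The other nonzero terms have $|j|\lesssim N^{1/3}$, and either $|j|\lesssim1$ or $|j|\simeq N|x|/L$.

For fixed $j\ne0$, the function $m\mapsto h(m+j)-h(m)$ has derivative of size $|j|L/N^2$. So at most $O(1+N/(K|j|))$ values of $m$ contribute. The total number of such terms is $O(N^{1/3}+N/K)=O(N/K)$, and they contribute $O(1/L)$.

\emph{Large shifts.} Write $x=\sigma L\xi$, where $\xi\in[1,2]$ and $\sigma=2^iN^{-2/3}\lesssim1$ with $i\ge0$. Let $H(t)=h(Nt)/L$, and put
\[
g(t,\xi)=\int_0^\xi(H^{-1})'(H(t)+\sigma s)\,ds,\qquad t_*=t+\sigma g(t,\xi),
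\]
so that $H(t_*)=H(t)+\sigma\xi$. By \eqref{mumu},
\[
\mu_N*\widetilde\mu_N(x)-\nu_N*\widetilde\nu_N(x)=L^{-1}\D_\xi(\alpha,K),
\]
where
\[
\alpha(t,U)=\chi(t)\,\chi\Big(t_*+\frac U{NK}\Big)\,\beta_1\Big(NK\Big[H\Big(t_*+\frac U{NK}\Big)-H(t_*)\Big]\Big).
\]
This amplitude is supported in $[1/2,4]\times[-C,C]$. By \eqref{rv} it satisfies the hypotheses of Lemma~\ref{elem}. If $h\in\mathcal R_c^\infty$, all its derivatives are bounded.

Compare $g$ with the model $g^0(t,\xi)=\gamma\int_0^\xi(t^c+\sigma s)^{\gamma-1}ds$, which is smooth also in $\sigma\ge0$. By \eqref{rv}, $g-g^0\to0$ in $\mathcal C^2_{\rm loc}$, uniformly for $\sigma\lesssim1$. If $h\in\mathcal R_c^\infty$, the convergence is in $\mathcal C^\infty_{\rm loc}$. With $q=\xi t^{-c}$ we compute
\begin{equation}\label{model}
g^0_t=-(1-\gamma)\int_0^q(1+\sigma s)^{\gamma-2}\,ds,\qquad g^0_{tt}=(c-1)\frac qt(1+\sigma q)^{\gamma-2}.
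\end{equation}
So \eqref{curv} holds for large $N$. In case (i), Lemma~\ref{elem} gives $|\D_\xi(\alpha,K)|\lesssim N^{-\eps}$, and we are done.

\emph{Case} (ii). We may assume $\theta\ge1/3$, so that $K\ge1$. In the coordinates $(q,t)$, the map $(g^0_t,g^0_{tt})$ in \eqref{model} is triangular. Hence it is an injective immersion for each $\sigma\ge0$. By compactness it is bi-Lipschitz on $[1/8,8]\times[1/2,3]$, uniformly in $\sigma\lesssim1$. This property survives a small $\mathcal C^1$ perturbation. So $g$ is a regular family with $d=2$ and $\mathcal U=[1,2]$.

Theorem~\ref{count} with $K_*=K$ provides functions $\mathcal G_\sigma$. Add to $E_N$ the even function $E_N'$ defined by $E_N'(\sigma L\xi)=L^{-1}\mathcal G_\sigma(\xi)$. Then
\[
N\|E_N'\|_{L^1}=2N\sum_\sigma\sigma\int_1^2\mathcal G_\sigma(\xi)\,d\xi\lessapprox K^9N^{-4}.
\]
Since $\theta<4/9$, the left side is $O(1)$ if $\eps$ is small enough.

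\emph{Almost every $c$.} Now $h(x)=x^c$, $w\simeq1$ and $g=g^0$. Let $c$ vary in $[c_-,c_+]\subset(1,13/8)$, and regard $(\xi,c)$ as the parameter. We claim that the family is regular with $d=3$. By \eqref{model}, it suffices to show that $g_{ttt}/g_{tt}^2$ has nonvanishing derivative in $c$ when $g_t$ is held fixed.

For $\sigma=0$ this ratio is $(1+\gamma)/g_t$, and the assertion is clear. For $\sigma>0$, write $1+\sigma g_t=(1+\sigma q)^{\gamma-1}=e^{-s}$ and $c'=c/(c-1)$. Differentiating \eqref{model} gives
\[
\frac{g_{ttt}}{g_{tt}^2}=-\sigma e^s\Big(c'-2+\frac{2c'-1}{e^{c's}-1}\Big).
\]
For fixed $s$, the derivative of the bracket in $c'$ is
\[
\frac{\sinh y-(1-\frac1{2c'})y}{2\sinh^2(y/2)}>0,\qquad y=c's>0.
\]
So the jet map is an injective immersion for every $\sigma\ge0$, and the claim follows by compactness.

Apply Theorem~\ref{count} with $K_*=N^{c_+-1}$ and $\mathcal U=[1,2]\times[c_-,c_+]$, and define $E_N'$ as before. For small $\eps$,
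\[
\int_{c_-}^{c_+}N\|E_N'\|_{L^1}\,dc\lesssim N^{C\eps}K_*^8N^{-5}\lesssim N^{-\eps}.
\]
This is summable over dyadic $N$. Hence $\sup_NN\|E_N'\|_{L^1}<\infty$ for almost every $c\in[c_-,c_+]$.
\end{proof}

For a power of two $w$, let $\mathcal Q_w$ be the family of dyadic intervals of length $w$. Let $\mathbf E_w$ be the operator that averages over these intervals, and write $f(I)=\int_If$. The next theorem takes the place of the abstract results in \cite{Mi,Da,KS}. It requires no smoothness of the autocorrelation.

\begin{theorem}\label{abs}
For dyadic $N\ge N_0$, let $L=L_N>0$, and let $w=w_N\lesssim L/N$ be a power of two. Assume that for some fixed $j_0$ both $L$ and $Nw$ at least double when $N$ is multiplied by $2^{j_0}$. Let $\mu_N,\nu_N\ge0$ be integrable and supported in $[-CL,CL]$. Suppose that $\nu_N\lesssim1/L$, that $\supp\mu_N$ is covered by $O(N)$ intervals of length $w$, and that $\rho_N=\mu_N-\nu_N$ satisfies \eqref{kernel}. Then, if $N_0$ is large, the operator $f\mapsto\sup_N\mu_N*\mathbf E_{w_N}|f|$ is of weak-type $(1,1)$ on $\R$.
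\end{theorem}

\begin{proof}[Proof of Theorems~\ref{T1} and \ref{T2}]
Extend $|f|$ to $\R$ as a step function $\bar f$, constant on each $[j,j+1)$. For $x\in[j,j+1)$,
\[
\sum_{|n-h(m)|\le w-1}|f(j-n)|\le\int_{|y-h(m)|\le w}\bar f(x-y)\,dy\le\int_{|y-h(m)|\le2w}\mathbf E_w\bar f(x-y)\,dy.
\]
Consequently
\[
\sum_{n\in B\cap(h(N),h(2N)]}|f(j-n)|\lesssim\varphi_2(h(N))\,\mu_N*\mathbf E_w\bar f(x).
\]
Sum over dyadic $N$ and use Lemma~\ref{exp}. This bounds $\mathcal M_Bf(j)$ by a constant times $\sup_N\mu_N*\mathbf E_{w_N}\bar f(x)$, plus finitely many translates of $|f|$. The functions $h$ and $\varphi_2\circ h$ vary regularly with positive index. So Lemma~\ref{corr} and Theorem~\ref{abs} complete the proof.
\end{proof}

For Theorem~\ref{abs} we need a packing estimate.

\begin{lemma}\label{pack}
For $j\ge0$ let $w_j$ be powers of two and let $V_j>0$. Assume that both $V_j$ and $V_j/w_j$ at least double when $j$ increases by a fixed $j_0$. Then for $0\le f\in L^1(\R)$,
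\[
\sum_j\sum_{I\in\mathcal Q_{w_j}}\min\{f(I)^2/V_j,\ V_j\}\lesssim\|f\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $\Phi_V(y)=Vy/(V+y)$, and put $\Sigma(w,V)=\sum_{I\in\mathcal Q_w}\Phi_V(f(I))\le\|f\|_{L^1}$. This quantity increases with $V$. Since $\Phi_V$ is subadditive, it also increases when $w$ decreases. Concavity gives $\Sigma(2w,2V)\ge\Sigma(w,V)$. Together these facts show that
\[
\Sigma(w_{j+j_0},V_{j+j_0})\ge\Sigma(w_j,2V_j).
\]
Finally,
\[
\Phi_{2V}(y)-\Phi_V(y)=\frac{Vy^2}{(2V+y)(V+y)}\ge\frac16\min\{y^2/V,\ V\}.
\]
So the sum telescopes along each residue class of $j$ modulo $j_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abs}]
Let $f\ge0$. By homogeneity it suffices to bound, by $O(\|f\|_{L^1})$, the measure of the set where the supremum exceeds a large constant. Let $w'$ be the least power of two with $w'\ge LN^{-2/3}$, so that $w'\ge w$. Lemma~\ref{pack} applies to the pairs $(w,Nw)$ and, after $j_0$ is replaced by a multiple, to the pairs $(w',L)$.

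Let $\Omega_0$ be the set where the Hardy--Littlewood maximal function of $f$ exceeds $1$. Let $\Omega_1$ be the union of the sets $I+\supp\mu_N$ over all $N$ and all $I\in\mathcal Q_w$ with $f(I)>Nw$. Each such set has measure $O(Nw)$. So Lemma~\ref{pack} gives $|\Omega_0|+|\Omega_1|\lesssim\|f\|_{L^1}$.

Let $f_N$ be the restriction of $\mathbf E_wf$ to those $I\in\mathcal Q_w$ that satisfy $f(I)\le Nw$ and lie within distance $CL$ of the complement of $\Omega_0$. The integral of $f_N$ over any interval of length $O(L)$ is $O(L)$. Hence, outside $\Omega_0\cup\Omega_1$,
\[
\mu_N*\mathbf E_wf=\mu_N*f_N=\rho_N*f_N+O(1).
\]
Using \eqref{kernel}, and Young's inequality for the term $E_N$, we obtain
\begin{align*}
\|\rho_N*f_N\|_{L^2}^2&\lesssim\frac1L\sum_{I\in\mathcal Q_{w'}}f_N(I)^2+N^{-\eps}\|f\|_{L^1}+\frac1N\|f_N\|_{L^2}^2\\
&\lesssim\sum_{I\in\mathcal Q_{w'}}\min\Big\{\frac{f(I)^2}L,L\Big\}+N^{-\eps}\|f\|_{L^1}+\sum_{I\in\mathcal Q_w}\min\Big\{\frac{f(I)^2}{Nw},Nw\Big\}.
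\end{align*}
By Lemma~\ref{pack}, the sum of these bounds over $N$ is $O(\|f\|_{L^1})$. Chebyshev's inequality completes the proof.
\end{proof}

\end{document}
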